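\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Lip}{{\rm Lip}_c}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Perelman's $W$-functional and iterated conical singularities]{Perelman's $W$-functional on manifolds with iterated conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Perelman's $\mu$-functional is finite on a compact manifold with conical singularities. The singularities may be isolated, form edges, or be iterated to any depth. The infimum of the $W$-functional is finite if and only if every cross section $(Z^f,h)$ satisfies $\lambda(h)\ge f-1$, with equality allowed. In that case a minimizer exists, and we find its exact order and leading term at every singular point. We also identify the limit of $\mu$ at small scales.
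\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(M^n,g)$ be a Riemannian manifold with scalar curvature $R_g$. For $u$ with $\|u\|_{L^2}=1$ and $\tau>0$, the functionals of Perelman \cite{Per02} can be written as
\begin{align}
\F(g,u)&=\int_M(4|\nabla u|^2+R_gu^2)\,d\vol_g,\\
W(g,u,\tau)&=\tau\F(g,u)-\int_Mu^2\ln u^2\,d\vol_g-\frac n2\ln(4\pi\tau)-n.
\end{align}
Let $\Lip(M)$ denote the compactly supported Lipschitz functions. Taking infima over $u\in\Lip(M)$ with $\|u\|_{L^2}=1$, set
\begin{equation}
\lambda(g)=\inf_u\F(g,u),\quad \mu(g,\tau)=\inf_uW(g,u,\tau),\quad \nu(g)=\inf_{\tau>0}\mu(g,\tau).
\end{equation}
On a closed manifold $\lambda$ and $\mu$ are finite and attained. Near a conical singularity $R_g$ is in general of size $r^{-2}$, and both can be $-\infty$.

Dai and Wang \cite{DW17a,DW17b} treated isolated singularities whose cross section satisfies $R_{h_0}>n-2$. They showed that $\mu$ is finite and attained, and that the minimizer is $o(r^{-a})$ for every $a>\frac n2-1$. In \cite{DW22} they extended this to edges with closed fibres of dimension $f$ and scalar curvature greater than $f-1$, with the bound $o(r^{1-n/2})$. For isolated singularities, Ozuch \cite{Ozu17} found that the relevant quantity is $\lambda(h_0)$: he proved that $\lambda(g)$ is finite if $\lambda(h_0)>n-2$ and infinite if $\lambda(h_0)<n-2$. He also remarked that $\lambda(g)$ is finite in the case of equality if the metric approaches the cone fast enough. Kr\"oncke and Vertman \cite{KV21} obtained a partial expansion of the minimizer when $R_{h_0}=(n-1)(n-2)$, and noted that the case of equality was not understood in general.

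In this paper we give a necessary and sufficient condition, for singularities of any depth. Each point $p$ of the singular set $S$ has a tangent cone
\[
\CC_p=\R^{n-f_p-1}\times(0,\infty)\times Z_p,\qquad g_p=dy^2+dr^2+r^2h_p .
\]
The cross section $(Z_p,h_p)$ has dimension $f_p\geq1$. It may itself be singular, and it may vary with $p$. At a regular point, $g_p$ denotes the Euclidean metric. The precise setting is Definition \ref{def}. Our main result is as follows.

\begin{thm}\label{main}
Let $(M^n,g)$, $n\ge2$, be a compact manifold with iterated conical singularities. The following are equivalent:
\begin{enumerate}
\item[(a)] $\mu(g,\tau)>-\infty$ for one, or equivalently for every, $\tau>0$;
\item[(b)] $\lambda(g)>-\infty$;
\item[(c)] $\lambda(h_p)\ge f_p-1$ for every $p\in S$.
\end{enumerate}
If they hold, then so do the following statements.
\begin{enumerate}
\item For each $\tau$, the infimum $\mu(g,\tau)$ is attained by a smooth positive function $u$ in the Friedrichs form domain $\HH$ of $-4\Delta+R_g$.
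\item For each $p\in S$, the infimum $\lambda(h_p)$ is attained by a positive function $\phi_p$. Put
\begin{equation}\label{gamma}
\gamma_p=-\frac{f_p-1}{2}+\frac12\sqrt{\lambda(h_p)-(f_p-1)} .
\end{equation}
For every positive minimizer $u$ there is a constant $c_p\in(0,\infty)$ with
\begin{equation}\label{asym}
\lim_{\sigma\to0}\sigma^{-\gamma_p}u(\sigma y,\sigma r,z)=c_p\,r^{\gamma_p}\phi_p(z),
\end{equation}
locally uniformly on $\CC_p$.
\item $\lim_{\tau\to0}\mu(g,\tau)=\inf_{p\in M\cup S}\nu(g_p)>-\infty$. Moreover, $\nu(g)>-\infty$ if and only if $\lambda(g)>0$.
\end{enumerate}
\end{thm}

We do not obtain a rate in \eqref{asym} in this generality. When the cross sections are smooth, more can be said.

\begin{thm}\label{smooth}
Let $g$ be an edge metric which satisfies \eqref{edge} for all $i\ge0$, assume {\rm(c)}, and let $u$ be a positive minimizer. Over each point $p$ of the edge, with constants independent of $p$,
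\begin{equation}\label{twosided}
C^{-1}r^{\gamma_p}\le u\le Cr^{\gamma_p},\qquad|\nabla^iu|\le C_ir^{\gamma_p-i}.
\end{equation}
If $p$ is an isolated singularity, define $\gamma_p'$ by \eqref{gamma} with the second eigenvalue of $-4\Delta_{h_p}+R_{h_p}$ in place of $\lambda(h_p)$. Then for all $i\geq0$ and $0<\epsilon<\min\{\alpha,2,\gamma_p'-\gamma_p\}$,
\begin{equation}\label{rate}
|\nabla^i(u-c_pr^{\gamma_p}\phi_p)|=O(r^{\gamma_p+\epsilon-i}).
\end{equation}
\end{thm}

\begin{remark}
Since $\lambda(h)\ge\min R_h$, condition (c) is weaker than the hypotheses of \cite{DW17b,DW22}. It was expected in \cite{DW22} that the growth of $u$ along an edge is governed by $f$ and not by $n$. Theorem \ref{smooth} confirms this. The best exponent valid for all edges is $-\frac{f-1}2$ (the value suggested there is $-\frac{f-2}2$). For eigenfunctions at isolated singularities, exponents of the form \eqref{gamma} already appear in \cite{DW17a,DW22}.
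\end{remark}

\begin{remark}
Let $(Z^f,h)$ be closed and connected. Part (3), applied to the suspension $dr^2+\sin^2r\,h$, shows that the cone $dr^2+r^2h$ has finite $\nu$ whenever $\lambda(h)\ge f-1$. For strict inequality this is due to Ozuch. In the case of equality, \S2.3.1 of the arXiv version of \cite{Ozu17} asserts that $\nu=-\infty$. The test function used there is $r^{-(f-1)/2}\phi$, and its entropy integrand is of order $r\ln r$, not $r^{-1}\ln r$. So that integral converges.
\end{remark}

The main difficulty is equality in (c). Then $\F$ does not control $\int|\nabla u|^2$, and the difference between $\F$ and its model on the tangent cone is not small relative to $\F$. We show that $u$ can be truncated near the singular set, at a small cost in $\F$, so that this difference becomes negligible. The truncation estimate is proved together with a logarithmic Hardy inequality, by induction from the largest strata to the smallest. It yields a Sobolev inequality, and then finiteness and existence. For \eqref{asym} we apply the ground state transform twice, exchanging the roles of $u$ and $r^{\gamma_p}\phi_p$. This gives two almost monotone quantities, which bound the quotient from above and from below.

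Several tools come from the study of Hardy potentials on Euclidean domains. Logarithmic remainders in critical Hardy inequalities are used in \cite{BM97}, and the associated logarithmic Sobolev inequalities in \cite{FMT07,BGT22}. Asymptotics for many-particle inverse-square potentials were derived from a different monotonicity formula in \cite{FFT10}. The use of tangent cones in (3) is modelled on the local Yamabe invariant of \cite{ACM14}.

\section{Manifolds with iterated conical singularities}

\noindent Let $(Z^f,h)$ be a connected Riemannian manifold, not necessarily complete, with $1\le f\le n-1$. On the cone $\R^{n-f-1}\times(0,\infty)\times Z$ with metric $dy^2+dr^2+r^2h$ we write
\[
x=(y,r,z),\quad |x|^2=|y|^2+r^2,\quad \sigma x=(\sigma y,\sigma r,z),\quad B_s=\{|x|<s\}.
\]
The following definition asks that each singular point have a tangent cone, approached in $C^1$ at a uniform H\"older rate.

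\begin{defn}\label{def}
Let $(M^n,g)$ be a smooth connected Riemannian manifold whose metric completion $X=M\cup S$ is compact. Let $\emptyset=S_0\subset S_1\subset\dots\subset S_k=S$ be closed sets, and put
\[
d_0=1,\qquad d_j=\min\{1,\dist(\cdot,S_j)\},\qquad\rho=d_k .
\]
We call $(M,g)$ a compact manifold with iterated conical singularities if the following hold for some $\Lambda\ge4$ and $0<\alpha\le1$.
\begin{enumerate}
\item[(C1)] $\Lambda^{-1}s^n\le\Vol(B(x,s))\le\Lambda s^n$ for $x\in X$ and $0<s\le1$.
\item[(C2)] Each $x\in M$ is the center of a coordinate ball of radius $\rho(x)/\Lambda$ in which $\Lambda^{-1}\le(g_{ab})\le\Lambda$ and $|\partial g_{ab}|\le\Lambda/\rho(x)$.
\item[(C3)] Let $p\in S_j\setminus S_{j-1}$ and $\ell=d_{j-1}(p)/\Lambda$. There are a cone $(\CC_p,g_p)$ over some $(Z_p,h_p)$, a proper Lipschitz function $\rho_p:Z_p\to(0,1]$, and a diffeomorphism from $B_\ell\subset\CC_p$ onto an open subset of $M$ containing $M\cap B(p,\ell/\Lambda)$. In this chart the ratios $\dist(p,\cdot)/|x|$, $d_j/r$ and $\rho/(r\rho_p)$ lie in $[\Lambda^{-1},\Lambda]$, and
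\[
|g-g_p|_{g_p}+\rho\,|\nabla^{g_p}g|_{g_p}\le\tfrac12(|x|/\ell)^\alpha .
\]
\end{enumerate}
\end{defn}

The basic examples are edge metrics. Here $M$ is the interior of a compact manifold whose boundary is the total space of a fibration $\pi$ with closed connected fibres, and near the boundary
\begin{equation}\label{edge}
g=dr^2+r^2\hat g+\pi^*\check g+e,\qquad|\nabla^ie|=O(r^{\alpha-i}),
\end{equation}
for some $\alpha>0$ and $i=0,1$. Take $k=1$ and $\rho_p=1$, and let $h_p$ be $\hat g$ on the fibre over $p$. In normal coordinates on the base and a local trivialization, $g-g_p$ and $r\nabla(g-g_p)$ are $O(|x|+r^\alpha)$. So Definition \ref{def} holds with exponent $\min\{\alpha,1\}$. This covers the edges of \cite{DW22}, the isolated singularities of \cite{KV21}, and those of \cite{DW17b} which satisfy $AC_1$.

Stratified spaces with iterated edge metrics that are smooth on the resolution \cite{ALMP12} give examples of higher depth. There $S_j$ is the union of the strata of dimension less than $j$, and $\rho_p$ is the truncated distance to the singular set of the link. One obtains (C3) by rescaling by $d_{j-1}(p)$ and freezing the coefficients at $p$.

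In \S\S2--4, constants depend only on $n,k,\Lambda,\alpha$ unless stated otherwise. For $0<\sigma\le1$ the metric $\sigma^{-2}g$ satisfies Definition \ref{def} with the same $k,\Lambda,\alpha$, as one sees by restricting the charts. \emph{Hence our estimates hold uniformly for these rescaled metrics.} We often omit $g$ and $d\vol_g$ from the notation.

A \emph{Whitney ball} is a concentric ball of radius $c\rho(x)$ in a chart (C2), with $c$ small and fixed. By (C1), $M$ has a cover by Whitney balls with bounded overlap. The same covering argument applies to each $d_j$. For $0<\delta\le\frac1{10}$ it gives a locally finite family of Lipschitz functions $\zeta_a$ on $M$, supported in balls $B(x_a,\delta d_j(x_a))$, with
\begin{equation}\label{partition}
\sum\zeta_a^2=1,\qquad\sum|\nabla\zeta_a|^2\le C(\delta d_j)^{-2}.
\end{equation}
Whenever $\sum\zeta_a^2=1$ we have the IMS localization formula (see \cite{Sim83})
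\begin{equation}\label{IMS}
\sum\F(\zeta_au)=\F(u)+4\int u^2\sum|\nabla\zeta_a|^2 .
\end{equation}
Finally, put $E(u)=\int(|\nabla u|^2+\rho^{-2}u^2)$. The completion of $\Lip(M)$ with respect to $E$ is the space $H^1(M)$ of \cite{DW17b}.

\begin{lem}\label{scalar}
For $\xi,u\in\Lip(M)$ we have $|\int R_g\xi|\le C\int(\rho^{-1}|\nabla\xi|+\rho^{-2}|\xi|)$, and hence
\begin{equation}\label{basic}
|\F(u)|\le CE(u),\qquad E(u)\le\F(u)+C\int\rho^{-2}u^2 .
\end{equation}
If $g'$ is a metric with $|g-g'|_{g'}+\rho|\nabla^{g'}g|_{g'}\le\eta\le\frac12$ near the support of $u$, then
\begin{equation}\label{compare}
|\F(g,u)-\F(g',u)|\le C\eta E(u).
\end{equation}
\end{lem}

\begin{proof}
In coordinates, $R_g\sqrt{\det g}=\partial_aP^a+P$. Here $P^a$ is linear and $P$ is quadratic in $\partial g$, with coefficients that are smooth functions of $(g_{ab})$. On a Whitney ball, $\rho|P^a|+\rho^2|P|\le C$, and these quantities change by at most $C\eta$ when $g$ is replaced by $g'$. Integrate by parts, using a partition of unity subordinate to Whitney balls with gradients $O(\rho^{-1})$.
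\end{proof}

\begin{remark}
Neither the derivative nor the rate in (C3) can be omitted. Let $g=dr^2+a(r)^2h$ near $r=0$, with $(Z^f,h)$ closed, and let $\phi$ be the $L^2$-normalized ground state of $h$. For $u=a^{-f/2}G(r)\phi$, integration by parts gives
\[
\F(u)=\int\Big(4G'^2+\frac{\lambda(h)-fa'^2}{a^2}G^2\Big)dr,\qquad\|u\|_{L^2}^2=\int G^2dr .
\]
If $a=r+r^3\sin(r^{-4})$, then $(a/r)^2h=h+O(r^2)$. But a bump function $G$ at scale $\sigma$ has Rayleigh quotient at most $-c\sigma^{-6}$, so $\lambda(g)=-\infty$ for every $h$. Thus the $C^0$ condition in \cite[Definition 2.1]{DW17b} must be supplemented by some control of derivatives.

Next let $\lambda(h)=f-1\ge1$ and $a=r(1+s^{-2})$, where $s=\ln(1/r)$. For $G=r^{1/2}G_1(s)$,
\[
\F(u)=\int\big(4G_1'^2-(2(f-1)s^{-2}+O(s^{-3}))G_1^2\big)ds,\qquad\|u\|_{L^2}^2=\int e^{-2s}G_1^2ds .
\]
Since $2(f-1)>1$, the sharpness of Hardy's inequality gives $G_0\in C_0^\infty(0,\infty)$ such that $G_1=G_0(s/T)$ has $\F(u)\le-c/T$ and $\|u\|_{L^2}^2\le Ce^{-cT}$ for large $T$. Again $\lambda(g)=-\infty$.
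\end{remark}

\section{Hardy and weighted Sobolev inequalities}

\noindent In this section we prove the inequalities on which the rest of the paper depends. We begin with the model cone.

\begin{lem}\label{cone}
If $\lambda(h_p)\ge f_p-1$, then every $v\in\Lip(\CC_p)$ supported in $\{r<\ell\}$ satisfies
\[
\F(g_p,v)\ge\int\frac{v^2}{r^2\ln^2(\ell/r)}\,d\vol_{g_p}.
\]
If $\lambda(h_p)<f_p-1$, then $\F(g_p,v)<0$ for some $v\in\Lip(\CC_p)$.
\end{lem}

\begin{proof}
Drop the index $p$ from $f_p$ and $h_p$. The scalar curvature of the cone is $r^{-2}(R_h-f(f-1))$. With $v=r^{-(f-1)/2}G$ and $s=\ln(\ell/r)$,
\[
\F(g_p,v)=\int\big(4r^2|\nabla_yG|^2+4G_s^2+4|\nabla_hG|^2+(R_h-(f-1))G^2\big)\,ds\,dy\,d\vol_h .
\]
The first claim follows from the Hardy inequality $4\int_0^\infty G_s^2\,ds\ge\int_0^\infty s^{-2}G^2ds$. For the second, take $G=G_1(s)G_2(y)\phi(z)$ with $\F(h,\phi)<(f-1)\|\phi\|_{L^2}^2$. Choose first $G_1$ and then $G_2$ to vary slowly enough.
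\end{proof}

For the rest of this section we assume condition (c). Put $I_j(u)=\int d_j^{-2}u^2$. The key estimate is the following.

\begin{prop}\label{trunc}
For each $0\le j\le k$ there are $C\ge1$ and $0<\beta\le1$ with the following properties. The form $\N_j=\F+CI_j$ satisfies $\N_j\ge I_j$. For every $0<\eta\le1$ there is a locally Lipschitz function $\chi:M\to[0,1]$ such that
\begin{equation}\label{chi}
1-\chi+\rho|\nabla\chi|\le C\eta^\beta\ln(e/\rho),
\end{equation}
and such that, for all $u\in\Lip(M)$,
\begin{equation}\label{T}
\F(\chi u)+\eta E(\chi u)+\int(1-\chi^2)\frac{u^2}{d_j^{2}}\le\F(u)+C\eta^\beta\N_j(u).
\end{equation}
\end{prop}

For $j=k$ this follows from \eqref{basic}, with $\chi=1$. We argue by downward induction. Fix $j\ge1$, assume the proposition for this $j$, and put
\[
t=1+\ln\frac{d_{j-1}}{d_j},\qquad J(u)=\int\frac{u^2}{d_j^2t^2}.
\]
Note that $1\le t\le\ln(e/\rho)$ and $|\nabla t|\le2/d_j$.

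\begin{lem}\label{hardy}
There are $a,A>0$ with $\F(u)\ge aJ(u)-AI_{j-1}(u)$ for all $u\in\Lip(M)$.
\end{lem}

\begin{proof}
Let $T$ be large and $\delta=e^{-\sqrt T}$.

{\em Step 1}. Suppose that $u$ is supported in $B(p,\delta d_{j-1}(p))\cap\{t\le T\}$, where $p\in S_j\setminus S_{j-1}$. This set lies in the chart at $p$, and on it $r\le\Lambda d_j$ and $\ln(\ell/r)\le t$. Let $\eta=C\delta^\alpha$, and take the corresponding $\chi$ from Proposition \ref{trunc}. By (C3), \eqref{compare} and Lemma \ref{cone},
\[
\F(\chi u)+\eta E(\chi u)\ge\F(g_p,\chi u)\ge a_0J(\chi u)
\]
for a constant $0<a_0\le1$. Also $J(u)\le J(\chi u)+\int(1-\chi^2)d_j^{-2}u^2$ and $I_j(u)\le T^2J(u)$. So \eqref{T} gives
\[
a_0J(u)\le(1+C\eta^\beta)\F(u)+C\eta^\beta T^2J(u).
\]
Since $\eta^\beta T^2\to0$, we obtain $\F(u)\ge\frac{a_0}4J(u)$ for large $T$.

{\em Step 2}. Fix $K>1$, and suppose that $u$ is supported in $\{T/K\le t\le T\}$. On this set
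\[
d_j\le e^{1-T/K}d_{j-1}\le\tfrac{\delta}{10}d_{j-1}
\]
once $T\ge T_0(K)$. Use \eqref{partition} for $d_{j-1}$, with $\delta/10$ in place of $\delta$. If $\zeta_au\not\equiv0$, choose a point of its support and a nearest point $p\in S_j$ to it. Then $p\notin S_{j-1}$, and $\zeta_au$ is supported in $B(p,\delta d_{j-1}(p))$. So Step 1 applies to each $\zeta_au$. The error term in \eqref{IMS} is at most
\[
C\delta^{-2}I_{j-1}(u)\le Ce^{2\sqrt T-2T/K}\,T^2J(u).
\]
After increasing $T_0(K)$, we get $\F(u)\ge\frac{a_0}8J(u)$.

{\em Step 3}. Let $u$ be arbitrary. Put $\omega(s)=\cos(\pi s/2)$ for $|s|\le1$, and $\omega(s)=0$ otherwise. For integers $m\ge0$ let $\omega_m=\omega(L^{-1}\ln t-m)$. Then $\sum\omega_m^2=1$, and the error term in \eqref{IMS} is at most $4\pi^2L^{-2}J(u)$. Fix $L$ with $4\pi^2L^{-2}\le a_0/16$.

For $m\ge m_0$, with $m_0$ independent of $u$, Step 2 applies to $\omega_mu$ with $K=e^{2L}$ and $T=e^{L(m+1)}$. For $m<m_0$ the function $t$ is bounded on the support of $\omega_m$. For such pieces $J\le I_j\le CI_{j-1}$, and $\F\ge-CI_j$ by the induction hypothesis. Thus for every $m$,
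\[
\F(\omega_mu)\ge\tfrac{a_0}8J(\omega_mu)-CI_{j-1}(\omega_mu).
\]
Summing over $m$ proves the lemma with $a=a_0/16$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trunc} for $j-1$]
By Lemma \ref{hardy}, the form $\N_{j-1}=\F+(A+1)I_{j-1}$ is at least $aJ+I_{j-1}$. Fix $0<b\le\frac12$ with $8\pi^2b^2\le a$. For $T\ge1$ put
\[
\theta=\tfrac\pi2\min\{1,(t/T)^b\},\qquad u_1=u\cos\theta .
\]
Since $\theta\le\frac\pi2\sin\theta$, we have $4|\nabla\theta|^2\le\frac a2(d_jt)^{-2}\sin^2\theta$. Apply \eqref{IMS} to the pair $\cos\theta,\sin\theta$, and apply Lemma \ref{hardy} to $u\sin\theta$. Half of the Hardy term absorbs the localization error, and we find
\[
\F(u_1)+I_{j-1}(u\sin\theta)\le\F(u)+\int\frac{u^2\sin^2\theta}{d_{j-1}^2}\Big(A+1-\frac{a\,e^{2(t-1)}}{2t^2}\Big).
\]
The bracket is positive only where $t\le C$, and there $\sin^2\theta\le CT^{-2b}$. Hence
\begin{equation}\label{onecut}
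\F(u_1)+I_{j-1}(u\sin\theta)\le\F(u)+CT^{-2b}I_{j-1}(u).
\end{equation}
As $u_1=0$ where $t\ge T$, we also have $I_j(u_1)\le T^2J(u)$. Therefore $\N_j(u_1)\le CT^2\N_{j-1}(u)$.

Given $\eta$, let $\chi_j$ and $\beta$ be provided by the induction hypothesis. Put $T=\eta^{-\beta/4}$ and $\chi=\chi_j\cos\theta$. Then
\[
(1-\chi^2)u^2=u^2\sin^2\theta+(1-\chi_j^2)u_1^2,\qquad d_{j-1}^{-2}\le d_j^{-2}.
\]
Adding \eqref{onecut} to \eqref{T} for $u_1$ gives \eqref{T} for the index $j-1$, with error term
\[
C(T^{-2b}+\eta^\beta T^2)\N_{j-1}(u)\le C\eta^{b\beta/2}\N_{j-1}(u).
\]
Finally, \eqref{chi} holds with the new exponent $b\beta/2$, because
\[
1-\cos\theta+\rho|\nabla\cos\theta|\le C\theta^2\le CT^{-2b}\ln(e/\rho).\qedhere
\]
\end{proof}

From now on we use Proposition \ref{trunc} only with $j=0$. We write $\N(u)=\N_0(u)=\F(u)+C\|u\|_{L^2}^2$.

\begin{prop}\label{sobolev}
Let $q=\frac{2n}{n-1}$. For every $\epsilon>0$ and $u\in\Lip(M)$,
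\begin{align}
\int\rho^\epsilon\big(|\nabla u|^2+\rho^{-2}u^2\big)&\le C_\epsilon\N(u),\label{weighted}\\
\|u\|_{L^q}^2&\le C\N(u).\label{Lq}
\end{align}
\end{prop}

\begin{proof}
Since $\F(\chi u)\ge-C\|u\|_{L^2}^2$, the inequality \eqref{T} gives $\eta E(\chi u)\le C\N(u)$. Given $s\ge1$, choose $\eta$ so that $C\eta^\beta s=\frac12$, with $C$ as in \eqref{chi}. On $\{\ln(e/\rho)\le s\}$ we then have $\chi\ge\frac12$ and $\rho|\nabla\chi|\le\frac12$. So
\[
\int_{\{\ln(e/\rho)\le s\}}\big(|\nabla u|^2+\rho^{-2}u^2\big)\le Cs^{1/\beta}\N(u).
\]
Summing over $s=1,2,\dots$ with weights $e^{-\epsilon s}$ proves \eqref{weighted}.

On a Whitney ball $B$, the Euclidean Sobolev inequality gives
\[
\|u\|^2_{L^q(B)}\le C\int_B\rho\,(|\nabla u|^2+\rho^{-2}u^2).
\]
Sum over a cover with bounded overlap, and use $q\ge2$ and \eqref{weighted}.
\end{proof}

Let $\HH$ be the completion of $\Lip(M)$ with respect to $\N$. This is the Friedrichs form domain of $-4\Delta+R_g$. It is a subspace of $L^2(M)$, and Proposition \ref{sobolev} extends to it. By \eqref{weighted}, $\int_{\{\rho<\delta\}}u^2\le C\delta\N(u)$. Rellich's theorem and \eqref{Lq} then show that the embedding $\HH\subset L^s(M)$ is compact for $2\le s<q$. By \eqref{IMS}, multiplication by a bounded Lipschitz function is continuous on $\HH$.

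\section{Lower bound of the $W$-functional and existence of a minimizer}

\noindent In this section we prove all of Theorem \ref{main} except part (2).

\begin{proof}[Proof that {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent]
By Jensen's inequality, $-\int u^2\ln u^2\le\ln\Vol(M)$ when $\|u\|_{L^2}=1$. Hence
\begin{equation}\label{upper}
\mu(g,\tau)\le\tau\lambda(g)+\ln\Vol(M)-\tfrac n2\ln(4\pi\tau)-n .
\end{equation}
So (a) for one $\tau$ implies (b).

If (c) fails at $p$, take $v$ from Lemma \ref{cone} with $\F(g_p,v)<0$. By (C3) and \eqref{compare}, the Rayleigh quotient of $v(x/\sigma)$ on $M$ is at most $-c\sigma^{-2}$ for small $\sigma$. So (b) implies (c).

Assume (c), and let $\|u\|_{L^2}=1$. Jensen's inequality and \eqref{Lq} give
\[
\int u^2\ln u^2\le\frac q{q-2}\ln\|u\|_{L^q}^2\le n\ln\N(u)+C .
\]
Therefore
\begin{equation}\label{lower}
W(g,u,\tau)\ge\tau\N(u)-n\ln\N(u)-C(1+\tau)-\tfrac n2\ln\tau .
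\end{equation}
The right side is bounded below for each $\tau>0$. This proves (a) for every $\tau$.
\end{proof}

\begin{proof}[Proof of part {\rm(1)}]
For $2<s<q$, the map $u\mapsto\int u^2\ln u^2$ is of class $C^1$ on $L^s(M)$, since $M$ has finite volume. So $W$ is $C^1$ on $\HH$, and its infimum over the normalized elements of $\HH$ is $\mu(g,\tau)$.

Since $\F(|u|)=\F(u)$, there is a nonnegative minimizing sequence. It is bounded in $\HH$ by \eqref{lower}. A subsequence converges weakly in $\HH$ and strongly in $L^s$, and the limit $u\ge0$ is a minimizer. It satisfies
\begin{equation}\label{EL}
-4\Delta u+R_gu=Vu,\qquad \tau V=\ln u^2+\mu(g,\tau)+\tfrac n2\ln(4\pi\tau)+n,
\end{equation}
against all test functions in $\HH$. A nonnegative nonzero solution of this equation in $W^{1,2}_{\rm loc}$ of a connected manifold is smooth and positive. The argument for this is local; see \cite{Rot81} or \cite[\S11.3]{AH11}.
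\end{proof}

\begin{remark}
The space $H^1(M)$ is dense in $\HH$ by \eqref{basic}, and its positive elements approximate its nonnegative ones. So $\mu(g,\tau)$ equals the infimum considered in \cite{DW17b}. For isolated singularities, \eqref{asym} shows that $\int r^{-2}u^2$ is finite near $p$ exactly when $\lambda(h_p)>n-2$. Thus in the case of equality there is no minimizer in $H^1(M)$, and the larger space $\HH$ is needed.
\end{remark}

\begin{proof}[Proof of part {\rm(3)}]
We have $\mu(g,\tau)=\mu(g/\tau,1)$, and the constants in \eqref{lower} are uniform for the rescaled metrics. So $\mu(g,\tau)\ge-C$ for $\tau\le1$. For $\tau\ge1$,
\[
\mu(g,\tau)\ge\mu(g,1)+(\tau-1)\lambda(g)-\tfrac n2\ln\tau .
\]
Together with \eqref{upper}, this shows that $\nu(g)>-\infty$ if and only if $\lambda(g)>0$.

Let $\nu_*=\inf_p\nu(g_p)$. By dilation invariance $\nu(g_p)=\mu(g_p,1)$, and $\nu_*\le0$ because Euclidean space has $\nu=0$. Transplanting a fixed test function from $\CC_p$ to $(M,g/\tau)$ shows that $\limsup_{\tau\to0}\mu(g,\tau)\le\nu_*$. In particular $\nu_*$ is finite.

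For the reverse inequality, fix $K\ge1$ and write $W(u)=W(g/\tau,u,1)$. All integrals below refer to $g/\tau$. Use \eqref{partition} for $d_0$, with supports in $g$-balls of radius $K\sqrt\tau$. For a normalized $u$, let $m_a=\int\zeta_a^2u^2$ and $v_a=\zeta_au/\sqrt{m_a}$. Then $u^2=\sum m_av_a^2$. By \eqref{IMS} and the convexity of $s\ln s$,
\[
W(u)\ge\sum m_aW(v_a)-CK^{-2}.
\]
It therefore suffices to prove that $W(v)\ge\nu_*-o(1)$ as $\tau\to0$, uniformly for normalized $v$ supported in a $g$-ball $B(x,K\sqrt\tau)$.

Put $\delta=(K\sqrt\tau)^{1/(k+1)}$. Let $D_j=\max\{d_j(x),K\sqrt\tau\}$ for $0\le j\le k$, and $D_{k+1}=K\sqrt\tau$. Some $j$ satisfies $D_j\le\delta D_{j-1}$. If $j\le k$, then $v$ is supported in $B(p,4\delta d_{j-1}(p))$ for some $p\in S_j\setminus S_{j-1}$. If $j=k+1$, then $v$ is supported in $B(x,\delta\rho(x))$; we take $p=x$ and freeze the coefficients in (C2). In both cases, on the support of $v$, the metric $g/\tau$ is $C\delta^\alpha$-close to a copy of $g_p$ in the sense of Lemma \ref{scalar}.

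We may assume $W(v)\le0$. Then $\N(v)$ is bounded by \eqref{lower}. Hence so are $\|v\|_{L^q}$ and $\int v^2|\ln v^2|$. Let $\tilde v=\chi v$, with $\chi$ from Proposition \ref{trunc} for $g/\tau$ and $\eta=C\delta^\alpha$. By \eqref{compare} and \eqref{T},
\[
\F(g_p,\tilde v)\le\F(v)+o(1).
\]
By \eqref{chi} and \eqref{weighted}, $\int(1-\chi^2)v^2=o(1)$. With the $L^q$ bound this gives
\[
\int v^2\ln v^2-\int\tilde v^2\ln\tilde v^2\le\int(1-\chi^2)v^2(1+\ln_+v^2)=o(1).
\]
The two volume forms differ by a factor $1+O(\eta)$, and the $L^2$ norm of $\tilde v$ tends to $1$. After normalizing $\tilde v$ on $\CC_p$, we get $\nu_*\le\nu(g_p)\le W(v)+o(1)$.
\end{proof}

\section{Asymptotics of the minimizer at the singular set}

\noindent In this section we assume (c) and fix $\tau$. Constants may now depend on $g$, $\tau$ and $u$. We first show that the nonlinear term in \eqref{EL} is of lower order.

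By the proof of Lemma \ref{scalar}, on a Whitney ball dilated to unit size, $R_g$ is a bounded function plus the divergence of a bounded vector field. So the local maximum principle, the Harnack inequality and the H\"older estimate hold there with uniform constants, for equations whose additional potential is bounded in $L^n$; see \cite[Chapter 8]{GT} and \cite{Sta65}.

\begin{lem}\label{logbound}
A positive minimizer satisfies $|\ln u|\le C\ln^2(e/\rho)$. In particular, $|V|\le C/\rho$ in \eqref{EL}.
\end{lem}

\begin{proof}
Since $u\in L^2(M)$, we have $V_+\in L^n(M)$. The local maximum principle gives $u\le C\rho^{-n/2}$. It remains to bound $U=-\ln u$ from above.

{\em Step 1}. Fix $x_0\in M$. We claim that every $x\in M$ is joined to $x_0$ by a path with $\int ds/\rho\le C\ln(e/\rho(x))$. We prove this by induction on $j$ for the points with $\rho\ge\epsilon d_j$, where $\epsilon>0$ is arbitrary and $C$ depends on $\epsilon$. The case $j=k$ is the claim.

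For $j=0$ these points form a compact subset of $M$. Let $j\geq1$ and fix a small $c>0$. If $d_j(x)\ge cd_{j-1}(x)$, the case $j-1$ applies. Otherwise $x$ lies in $B_{\ell/4}$ in the chart at a nearest point $p\in S_j$, and $\rho_p(z)\ge\epsilon/\Lambda^2$. Increase $r$ to $\ell/2$, keeping $y$ and $z$ fixed. This path has $\int ds/\rho\le C\ln(e/\rho(x))$. At its endpoint, $\rho\geq\rho(x)/C$ and $\rho\ge d_{j-1}/C$, so the case $j-1$ applies there.

{\em Step 2}. By \eqref{EL},
\begin{equation}\label{Ueq}
-4\Delta U+4|\nabla U|^2=R_g-V\le R_g+C(1+U_+).
\end{equation}
Multiply by $\zeta^2/(2+U_+)$, where $\zeta\in\Lip(M)$, and integrate by parts. Lemma \ref{scalar} and the Cauchy--Schwarz inequality give
\[
\int\frac{\zeta^2|\nabla U|^2}{2+U_+}\le CE(\zeta).
\]
So for $G=(2+U_+)^{1/2}$, the mean of $|\nabla G|^2$ on each Whitney ball is at most $C\rho^{-2}$. Apply the Poincar\'e inequality along a chain of Whitney balls which follows the path of Step 1. It shows that the mean of $G^2$ on each Whitney ball is at most $C\ln^2(e/\rho)$. The local maximum principle for \eqref{Ueq} turns this into a pointwise bound.
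\end{proof}

Fix $p\in S$, and write $f,h,\gamma$ for $f_p,h_p,\gamma_p$. For small $\sigma>0$, let $g^\sigma$ be the pullback of $\sigma^{-2}g$ under $x\mapsto\sigma x$, and let $g^0=g_p$. From now on $\rho$ denotes the function $r\rho_p$ on $\CC_p$. On $B_3$ it is uniformly comparable to the function $\rho$ of $(M,\sigma^{-2}g)$, and $g^\sigma$ is $C\sigma^\alpha$-close to $g^0$ in the sense of Lemma \ref{scalar}.

Thus \eqref{basic}, \eqref{T}, \eqref{weighted} and \eqref{Lq} hold for $g^\sigma$ and functions in $\Lip(B_3)$, with uniform constants and for small $\eta$. The truncation functions satisfy
\begin{equation}\label{chi2}
1-\chi+|\nabla\chi|\le C\eta^\beta\rho^{-2}.
\end{equation}
These statements also hold for $g^0$, by letting $\sigma\to0$. Indeed, for fixed $\eta$ the truncation functions are locally uniformly Lipschitz, so a subsequence converges locally uniformly, and the left side of \eqref{T} is lower semicontinuous. For $\sigma\geq0$, let $\HH(g^\sigma)$ be the completion of $\Lip(B_3)$ with respect to $\N(g^\sigma,\cdot)$.

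\begin{lem}\label{model}
The infimum $\lambda(h)$ is attained by a smooth function $\phi>0$, and $w=r^\gamma\phi$ solves $-4\Delta w+R_{g_p}w=0$. If $\zeta$ is a Lipschitz function of $|x|$ which vanishes for $|x|\ge2$, then $\zeta w\in\HH(g^0)$ and $\F(g^0,\zeta w)=4\int w^2|\nabla\zeta|^2$.
\end{lem}

\begin{proof}
Apply \eqref{weighted} for $g^0$ to the product of $\varphi\in\Lip(Z_p)$ with a fixed bump function of $(y,r)$. This gives
\[
\int_{Z_p}\big(\rho_p|\nabla\varphi|^2+\rho_p^{-1}\varphi^2\big)\le C\big(\F(h,\varphi)+C\|\varphi\|_{L^2}^2\big).
\]
As $\rho_p$ is proper, the form domain of $h$ embeds compactly in $L^2(Z_p)$. So a ground state $\phi$ exists, and it is smooth, positive and unique up to a factor. The equation for $w$ amounts to $4\gamma(\gamma+f-1)=\lambda(h)-f(f-1)$, which follows from \eqref{gamma}.

Let first $\zeta$ be a Lipschitz function of $(y,r)$ which vanishes for $|x|\geq2$ and near $r=0$. Approximating $\phi$ in the form domain of $h$, we get $\zeta w\in\HH(g^0)$ and
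\[
\F(g^0,\zeta w)=4\|\phi\|_{L^2}^2\int|\nabla\zeta|^2r^{2\gamma+f}\,dr\,dy .
\]
Since $2\gamma+f\ge1$, logarithmic cutoffs at $r=0$ have energy tending to zero for this weight. This gives the general case.
\end{proof}

Let $u$ be a positive minimizer, and put $u^\sigma(x)=\sigma^{-\gamma}u(\sigma x)$ and $\psi=(1-|x|^2)_+$. In the next lemma, gradients and integrals refer to $g^0$, and $x\cdot\nabla=y\cdot\partial_y+r\partial_r$.

\begin{lem}\label{picone}
There is $\theta>0$ such that the following holds for small $\sigma$. Let $(u_1,u_2)$ be $(u^\sigma,w)$ or $(w,u^\sigma)$. Put $\Theta=\ln(u_1/u_2)$ and $\mathcal M=\int_{B_2}u_1^2$. Then
\begin{equation}\label{apriori}
\int_{B_1}u_1^2\big(\rho^{-3/2}+\rho|\nabla\Theta|^2\big)\le C\mathcal M,
\end{equation}
and
\begin{equation}\label{key}
\int_{\{\rho\ge\sigma^{4\theta}\}}u_1^2\psi^2|\nabla\Theta|^2-4\int u_1^2\psi\;x\cdot\nabla\Theta\le C\sigma^\theta\mathcal M .
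\end{equation}
\end{lem}

\begin{proof}
Let $g_1,g_2$ be the metrics $g^\sigma,g^0$ in the corresponding order. By Lemmas \ref{logbound} and \ref{model}, on $B_3$ we have
\[
(-4\Delta_{g_i}+R_{g_i})u_i=V_iu_i,\qquad|V_i|\le C\sigma/\rho .
\]
For $\zeta$ as in Lemma \ref{model}, we have $\zeta u_1\in\HH(g_1)$ and
\begin{equation}\label{id1}
\F(g_1,\zeta u_1)=\int\big(4u_1^2|\nabla\zeta|_{g_1}^2+V_1\zeta^2u_1^2\big)d\vol_{g_1}.
\end{equation}
For $u_1=w$ this is Lemma \ref{model}. For $u_1=u^\sigma$ it follows by testing \eqref{EL} with $\zeta(x/\sigma)^2u$. By \eqref{weighted}, the term with $V_1$ is at most $C\sigma\N(g_1,\zeta u_1)$ in absolute value. So $\N(g_1,\zeta u_1)\le C_\zeta\mathcal M$ for small $\sigma$.

For $\varphi\in\Lip(B_3)$, the ground state transform with respect to $u_2$ reads
\begin{equation}\label{id2}
4\int|\nabla\varphi-\varphi\nabla\ln u_2|_{g_2}^2\,d\vol_{g_2}=\F(g_2,\varphi)-\int V_2\varphi^2\,d\vol_{g_2}.
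\end{equation}
In particular, $\int\varphi^2|\nabla\ln u_2|^2\le CE(\varphi)$. Replacing $\varphi$ by $\rho^{1/2}\varphi$ and using \eqref{weighted}, we get
\[
\int\rho\,\varphi^2|\nabla\ln u_2|^2\le C\N(g_1,\varphi).
\]
This extends to $\varphi\in\HH(g_1)$ by Fatou's lemma. Apply it, together with \eqref{weighted}, to $\varphi=\zeta u_1$, where $\zeta=1$ on $B_1$. This proves \eqref{apriori}.

Now take $\chi$ for the metric $g_1$ and $\eta=C\sigma^\alpha$. For $\varphi\in\Lip(B_3)$, \eqref{compare} and \eqref{T} give
\[
\F(g_2,\chi\varphi)\le\F(g_1,\varphi)+C\eta^\beta\N(g_1,\varphi).
\]
Insert this in \eqref{id2} for $\chi\varphi$, and let $\varphi$ converge to $\psi u_1$ in $\HH(g_1)$. Put $Y=u_1(\nabla\psi+\psi\nabla\Theta)$. By Fatou's lemma and \eqref{id1},
\[
\int|\chi Y+\psi u_1\nabla\chi|^2\le\int u_1^2|\nabla\psi|^2+C\eta^\beta\mathcal M .
\]
Here the errors from $V_1$, $V_2$ and the change of metric have been absorbed in the last term.

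Let $\theta=\alpha\beta/16$ and $\delta=\sigma^{4\theta}$. On $\{\rho\ge\delta\}$, \eqref{chi2} gives $1-\chi+|\nabla\chi|\le C\delta^2$. Hence
\[
\int_{\{\rho\ge\delta\}}|Y|^2\le\int u_1^2|\nabla\psi|^2+C\delta^2\mathcal M .
\]
By \eqref{apriori} and the Cauchy--Schwarz inequality,
\[
\int_{B_1\cap\{\rho<\delta\}}u_1^2(1+|\nabla\Theta|)\le C\delta^{1/4}\mathcal M .
\]
Since $|Y|^2=u_1^2\big(|\nabla\psi|^2-4\psi\,x\cdot\nabla\Theta+\psi^2|\nabla\Theta|^2\big)$, the last two inequalities give \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(2)}]
Normalize $\phi$ so that $dm=\psi w^2\,d\vol_{g_p}$ is a probability measure. Let $v_\sigma=u^\sigma/w$, so that $v_\sigma(x)=(u/w)(\sigma x)$. Define
\[
P(\sigma)=\int v_\sigma^2\,dm,\qquad H(\sigma)=\int\ln v_\sigma\,dm .
\]
Both are finite. For $H$, note that $\ln v_\sigma\le v_\sigma^2$, and that $-\ln v_\sigma\le\ln_+w+C_\sigma/\rho$ by Lemma \ref{logbound}. The last function is $m$-integrable by \eqref{Lq} and \eqref{weighted} for $g^0$. By \eqref{apriori} and Fubini's theorem, $P$ and $H$ are locally absolutely continuous, with
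\[
\sigma P'=2\int v_\sigma^2\;x\cdot\nabla\ln v_\sigma\,dm,\qquad\sigma H'=\int x\cdot\nabla\ln v_\sigma\,dm .
\]
By homogeneity, $\int_{B_2}(u^\sigma)^2\le CP(4\sigma)$. So the two cases of \eqref{key} give
\begin{align}
-\sigma P'(\sigma)&\le C\sigma^\theta P(4\sigma),\label{P}\\
4\sigma H'(\sigma)+\int_{\{\rho\ge\sigma^{4\theta}\}}\psi|\nabla\ln v_\sigma|^2dm&\le C\sigma^\theta .\label{H}
\end{align}

Integrating \eqref{P}, we find for $\sigma<\sigma_1$ that
\[
\sup_{[\sigma,4\sigma_1]}P\le\sup_{[\sigma_1,4\sigma_1]}P+C\sigma_1^\theta\sup_{[\sigma,4\sigma_1]}P .
\]
Fixing $\sigma_1$ small shows that $P$ is bounded. Then $P+C\sigma^\theta$ is nondecreasing, so $P$ has a finite limit $P_0$ as $\sigma\to0$. By \eqref{H}, $H$ is bounded below as $\sigma\to0$. Jensen's inequality gives $e^{2H}\le P$. Hence $P_0>0$, and $H$ is bounded. Integrating \eqref{H} now yields
\[
\int_0^{\sigma_1}\int_{\{\rho\ge s^{4\theta}\}}\psi|\nabla\ln v_s|^2\,dm\,\frac{ds}s<\infty .
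\]

Let $K\subset\CC_p$ be compact. There are $a>1$ and a compact set $K'\subset B_{1/2}$ such that, by scaling,
\[
\int_K|\nabla\ln v_\sigma|^2\le C\int_{K'}|\nabla\ln v_s|^2\qquad\text{for all }s\in[a\sigma,2a\sigma].
\]
Averaging in $s$ shows that $\nabla\ln v_\sigma\to0$ in $L^2(K)$ as $\sigma\to0$.

Since $P$ is bounded, $u^\sigma$ is bounded in $L^2_{\rm loc}(\CC_p)$. By the interior H\"older estimate, the family $v_\sigma$ is precompact in $C^0_{\rm loc}(\CC_p)$. Every limit point is a nonnegative constant, because $\CC_p$ is connected. By \eqref{apriori}, $\int_{\{\rho<\delta\}}v_\sigma^2\,dm\le C\delta^{3/2}$ uniformly in $\sigma$. So the square of this constant is $P_0$. This proves \eqref{asym} with $c_p=\sqrt{P_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
The metrics $h_p$ form a compact family on closed manifolds. So $\gamma_p$, $\phi_p$ and $1/\phi_p$ are uniformly bounded, and the constants in Lemma \ref{picone} and the number $\sigma_1$ can be chosen independently of $p$. The quantities $\sup_{[\sigma_1,4\sigma_1]}P$ and $-H(\sigma_1)$ are uniformly bounded above, by $\|u\|_{L^2}=1$ and Lemma \ref{logbound}. The preceding proof therefore gives $C^{-1}\le P(\sigma)\le C$ for all $p$ and all $\sigma\le\sigma_1$.

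By \eqref{apriori}, at least half of $P(\sigma)$ comes from $B_1\cap\{r\ge c\}$, for a uniform $c>0$. The Harnack inequality gives $C^{-1}\le v_\sigma\le C$ on this set. Restricting to $y=0$ proves the first estimate in \eqref{twosided}. The second follows from interior estimates for \eqref{EL} on Whitney balls.

Now let $p$ be isolated, and fix $\epsilon$ as in the theorem. By \eqref{edge}, \eqref{EL} and \eqref{twosided},
\begin{equation}\label{inhom}
(-4\Delta_{g_p}+R_{g_p})u=O(r^{\gamma-2+\epsilon}),
\end{equation}
with the corresponding bounds for all derivatives. Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $-4\Delta_h+R_h$, and put $\kappa_i=\sqrt{\lambda_i-(n-2)}$. Expand $r^{-\gamma}u$ in an orthonormal basis of eigenfunctions. Its coefficients $a_i$ are bounded functions of $s=\ln(1/r)$, and
\[
a_i''-\kappa_1a_i'-\tfrac14(\lambda_i-\lambda_1)a_i=F_i,\qquad\Big(\sum_iF_i^2\Big)^{1/2}\le Ce^{-\epsilon s}.
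\]
The characteristic roots are $\frac12(\kappa_1\pm\kappa_i)$.

For $i=1$ the roots are $0$ and $\kappa_1\ge0$. Since $a_1$ is bounded, it equals a constant plus $O(e^{-\epsilon s})$; this includes the case $\kappa_1=0$. For $i\ge2$ the roots have opposite signs and absolute value at least $\gamma_p'-\gamma_p>\epsilon$. So the Green functions on a half-line are bounded by $Ce^{-(\gamma_p'-\gamma_p)|s-s'|}$, uniformly in $i$. Minkowski's inequality gives $(\sum_{i\ge2}a_i^2)^{1/2}\le Ce^{-\epsilon s}$.

Thus $r^{-\gamma}u-c_p\phi_p=O(r^\epsilon)$ in $L^2(Z_p)$, where the constant is identified by \eqref{asym}. Interior estimates for \eqref{inhom} on dyadic annuli give \eqref{rate}.
\end{proof}

\end{document}
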